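\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cat}[1]{{}_{#1}\mathfrak{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\pf}{\noindent\textbf{Proof} }
\newcommand{\eop}{\qquad$\Box$\medskip}

\begin{document}

\title{MORITA EQUIVALENCE AND THE NORMAL REPRESENTATIONS OF DUAL OPERATOR ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
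\maketitle

\begin{abstract}
We determine when two unital dual operator algebras have equivalent categories of normal representations. This happens if and only if they have universal representations which are spatially Morita equivalent through bimodules $\X,\Y$ such that the two $w^*$-closed cones generated by $\{x^*x:x\in\X\}$ and $\{y^*y:y\in\Y\}$ contain invertible operators. Isometric equivalences correspond to the case where both cones contain the identity. In contrast with Eleftherakis' extension of Rieffel's theorem, nothing is assumed about diagonals or adjoints. Blecher and Kashyap suggested that equivalence of the categories might be the same as weak* Morita equivalence. We disprove this, even for isometric equivalences and even if the algebras may be replaced by completely isomorphic ones. We also prove that the functors of weak* Morita equivalences are exactly the isometric equivalences which preserve asymptotically isometric nets of intertwiners.
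\end{abstract}

\section{Introduction}

Rieffel \cite{rif} showed that every $*$-equivalence between the categories of normal representations of two $W^*$ algebras comes from a bimodule. For norm closed nonselfadjoint algebras there is a Morita theory due to Blecher, Muhly and Paulsen \cite{bmp}. Its categorical description, found by Blecher \cite{bl}, uses all operator modules and not only Hilbert spaces.

Dual operator algebras have two Morita theories. Eleftherakis \cite{e1} extended Rieffel's theorem by requiring the functor to be also an equivalence for the intertwiners of the diagonals. The resulting relation, $\Delta$-equivalence, is stable isomorphism \cite{ep}. Blecher and Kashyap \cite{bk} introduced weak* Morita equivalence, which is strictly weaker \cite{e2,e3}, and Kashyap \cite{kas} characterized it by the category of all dual operator modules.

These results do not say when the categories of normal representations alone are equivalent. Weak* Morita equivalence is sufficient \cite[Theorem 3.10]{bk}. After proving this, Blecher and Kashyap ask for a characterization and remark that ``it seems quite possible that this happens iff they are weak* Morita equivalent''. We give a characterization (Theorem \ref{main}), identify the functors which come from weak* Morita equivalences (Theorem \ref{cont}), and show that the suggested answer is false (Theorem \ref{counter}).

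We fix some notation. The linear span of a set $\cl S$ is $[\cl S]$, and bars denote closures. The direct sum of $I$ copies of $H$ is $H^{(I)}$, or $H^{(\infty)}$ if $I=\mathbb N$. An operator and its ampliations are denoted by the same letter. A $w^*$-continuous functional of norm less than $c$ on a $w^*$-closed subspace of $B(H,K)$ can be written $x\mapsto\sca{xh,\eta}$ with $h\in H^{(\infty)}$, $\eta\in K^{(\infty)}$, $\|h\|\le1$, $\|\eta\|<c$. For operator space theory we refer to \cite{blm,pau}.

Let $\A$ be a unital dual operator algebra. An object of $\cat{\A}$ is a Hilbert space $E$ with a \textbf{normal representation} $\pi_E$ of $\A$, that is, a unital, completely contractive, $w^*$-continuous homomorphism. We write $ah$ for $\pi_E(a)h$. The morphisms are the bounded module maps. Closed submodules, quotients and direct sums of objects are objects. A unital completely contractive representation is normal as soon as $a\mapsto\sca{ah,g}$ is $w^*$-continuous for $h$ and $g$ in total sets.

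A \textbf{reducing embedding} is an isometry $v$ such that $v$ and $v^*$ are morphisms. An object $H$ is \textbf{universal} if every object has a reducing embedding into some $H^{(I)}$. By Blecher and Solel \cite{bs}, universal objects exist, and if $H$ is universal then $\pi_H$ is completely isometric and $\pi_H(\A)''=\pi_H(\A)$. In that case we identify $\A$ with $\pi_H(\A)$.

All functors are assumed to be linear on morphisms.

\begin{definition}
An equivalence $\F:\cat{\A}\to\cat{\B}$ is \textbf{isometric} if it preserves the norms of morphisms and every object of $\cat{\B}$ is unitarily equivalent to some $\F(E)$.
\end{definition}

Equivalently, $\F$ and a quasi-inverse are contractive and the natural isomorphisms between their composites and the identity functors are unitary. The functors of \cite{e1}, where objects are compared up to unitary equivalence, are of this kind.

Let ${}_{\A}\mathfrak{DM}$ have the same objects as $\cat{\A}$, with the $\A\cap\A^*$-module maps as morphisms. The algebras $\A,\B$ are \textbf{$\Delta$-equivalent} if an equivalence $\cat{\A}\to\cat{\B}$ extends to a $*$-preserving equivalence ${}_{\A}\mathfrak{DM}\to{}_{\B}\mathfrak{DM}$.

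\begin{theorem}\label{ele}{\rm\cite[Theorem 1.3]{e1}}
$\Delta$-equivalence of $\A$ and $\B$ amounts to the existence of completely isometric normal representations in which $\A=[\cl M^*\B\cl M]^{-w^*}$ and $\B=[\cl M\A\cl M^*]^{-w^*}$ for some ternary ring of operators (TRO) $\cl M$.
\end{theorem}

Without the extension to ${}_{\A}\mathfrak{DM}$, the TRO has to be replaced by the following object.

\begin{definition}
Let $\A\subset B(H)$ and $\B\subset B(K)$ be unital $w^*$-closed algebras. A \textbf{pair} for them consists of $w^*$-closed subspaces $\X\subset B(H,K)$ and $\Y\subset B(K,H)$ with
$$\B\X\A\subset\X,\quad \A\Y\B\subset\Y,\quad \A=[\Y\X]^{-w^*},\quad \B=[\X\Y]^{-w^*}.$$
Let $\cl C(\X)$ be the $w^*$-closure of the set of finite sums $\sum x_i^*x_i$, $x_i\in\X$, and define $\cl C(\Y)$ likewise. The pair is \textbf{coercive} if each of $\cl C(\X),\cl C(\Y)$ contains an invertible operator, and \textbf{isometric} if each contains the identity.
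\end{definition}

The existence of a pair is Todorov's spatial Morita equivalence; see \cite[Definition 3.1]{e3}. A TRO as in Theorem \ref{ele} gives the isometric pair $[\cl M\A]^{-w^*}$, $[\A\cl M^*]^{-w^*}$.

\begin{theorem}\label{main}
Let $\A,\B$ be unital dual operator algebras. The categories $\cat{\A},\cat{\B}$ are equivalent (resp.\ isometrically equivalent) if and only if $\A$ and $\B$ have universal representations which admit a coercive (resp.\ isometric) pair. Every equivalence (resp.\ isometric equivalence) is naturally isomorphic (resp.\ unitarily isomorphic) to the functor generated by such a pair.
\end{theorem}

We use weak* Morita equivalence in the form given by \cite[Theorem 3.3]{bk}. A \textbf{weak* Morita context} consists of a dual operator $\B$-$\A$-bimodule $\X$, a dual operator $\A$-$\B$-bimodule $\Y$, and products $\Y\times\X\to\A$, $\X\times\Y\to\B$. The products are completely contractive and separately $w^*$-continuous, and satisfy all associativity laws. Finally,
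\begin{equation}\label{nets}
1_{\B}=w^*\text{-}\lim_\nu x_\nu y_\nu,\qquad 1_{\A}=w^*\text{-}\lim_\mu y'_\mu x'_\mu,
\end{equation}
where $x_\nu,y'_\mu$ are finite contractive rows over $\X,\Y$, and $y_\nu,x'_\mu$ are finite contractive columns over $\Y,\X$. The algebras are \textbf{weak* Morita equivalent} if such a context exists.

\begin{definition}
An isometric equivalence $\F$ is \textbf{continuous} if, whenever $t_\lambda:E\to E_\lambda$ is a bounded net of morphisms with $\|t_\lambda h\|\to\|h\|$ for all $h\in E$, we have $\|\F(t_\lambda)\xi\|\to\|\xi\|$ for all $\xi\in\F(E)$.
\end{definition}

\begin{theorem}\label{cont}
An isometric equivalence $\F:\cat{\A}\to\cat{\B}$ is continuous if and only if it is unitarily isomorphic to the functor $\X\otimes^{\sigma h}_{\A}-$ of a weak* Morita context. In particular $\A,\B$ are weak* Morita equivalent if and only if there is a continuous isometric equivalence between $\cat{\A}$ and $\cat{\B}$.
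\end{theorem}

Continuity is automatic if one of the algebras is finite dimensional or selfadjoint (Corollary \ref{fd}). In general it cannot be obtained even by changing the functor and renorming the algebras. Call two dual operator algebras \textbf{completely isomorphic} if there is a $w^*$-continuous algebra isomorphism between them which is completely bounded together with its inverse.

\begin{theorem}\label{counter}
To each countably infinite compact metric space $\Omega$ there corresponds a unital dual operator algebra $\A_\Omega$, with separable predual, so that for any two such spaces:

(i) The categories $\cat{\A_\Omega}$ and $\cat{\A_{\Omega'}}$ are isometrically equivalent. If $\Omega$ and $\Omega'$ have equally many non-isolated points, the equivalence can be chosen so that it and its inverse preserve completely isometric representations.

(ii) If $\A_\Omega$ and $\A_{\Omega'}$ are weak* Morita equivalent, or merely completely isomorphic to weak* Morita equivalent algebras, then $\Omega$ and $\Omega'$ are homeomorphic.
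\end{theorem}

Thus one convergent sequence and two disjoint convergent sequences, with their limits, give a counterexample. The ordinal intervals $[0,\omega^n]$, $n\ge2$, give infinitely many inequivalent algebras with the same category and the same completely isometric objects.

Sections 2 and 3 prove Theorem \ref{main}. Theorems \ref{cont} and \ref{counter} are proved in Sections 4 and 5.

\section{The functor generated by a pair}

In this section $\A\subset B(H)$ and $\B\subset B(K)$ are universal representations and $(\X,\Y)$ is a coercive pair.

\begin{lemma}\label{hat}
For every morphism $T:H^{(I)}\to H^{(J)}$ there is a unique bounded operator $\widehat T:K^{(I)}\to K^{(J)}$ with $\widehat Tx=xT$ for all $x\in\X$. The map $T\mapsto\widehat T$ is a linear bijection onto $\Hom_{\B}(K^{(I)},K^{(J)})$ and preserves products and identities. It is isometric if the pair is isometric.
\end{lemma}
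\pf Since $1\in[\X\Y]^{-w^*}$, the finite sums $\xi=\sum x_jh_j$ with $x_j\in\X$, $h_j\in H^{(I)}$ are dense in $K^{(I)}$. Put $\xi'=\sum x_jTh_j$. For $y\in\Y$ we have $yx_j\in\A$, so $y\xi'=Ty\xi$. Hence
$$\sca{Q\xi',\xi'}\le\|T\|^2\sca{Q\xi,\xi}$$
for $Q=y^*y$, and so for all $Q\in\cl C(\Y)$. Taking $Q$ invertible we see that $\xi\mapsto\xi'$ is well defined, with norm at most $(\|Q\|\|Q^{-1}\|)^{1/2}\|T\|$. Its extension $\widehat T$ is a morphism because $\B\X\subset\X$. Uniqueness gives linearity and multiplicativity.

Symmetrically, each morphism $S:K^{(I)}\to K^{(J)}$ determines $\check S$ with $\check Sy=yS$. If $S=\widehat T$ then $\check Syx=yxT=Tyx$, so $\check S=T$. By symmetry the two maps are mutually inverse. For an isometric pair both are contractive.\eop

For each object $E$ of $\cat{\A}$ fix a reducing embedding $v_E:E\to H^{(I_E)}$. Let $\F_{\X}(E)$ be the range of the idempotent $(v_Ev_E^*)^{\wedge}$. For a morphism $t:E\to E'$ let $\F_{\X}(t)$ be the restriction of $(v_{E'}tv_E^*)^{\wedge}$ to $\F_{\X}(E)$. This is the \textbf{functor generated by the pair}.

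\begin{theorem}\label{suff}
The functor $\F_{\X}$ is an equivalence. It is isometric if the pair is isometric.
\end{theorem}
\pf If $e,e'$ are idempotent morphisms, the morphisms between their ranges correspond to the morphisms $T$ with $T=e'Te$. So Lemma \ref{hat} shows that $\F_{\X}$ is full and faithful.

Every object of $\cat{\B}$ is unitarily equivalent to $pK^{(I)}$ for some projection $p$ commuting with $\B$. Write $p=\widehat e$ and $E=eH^{(I)}$, and let $\iota:E\to H^{(I)}$ be the inclusion. The morphisms $u=v_Ee$ and $w=\iota v_E^*$ satisfy $wu=e$ and $uw=v_Ev_E^*$. Therefore $\widehat u,\widehat w$ restrict to mutually inverse maps between $pK^{(I)}$ and $\F_{\X}(E)$.

If the pair is isometric, all these idempotents are contractive, hence orthogonal projections. Then $\F_{\X}$ preserves norms, and the mutually inverse maps above are contractions, hence unitary.\eop

\section{Equivalence functors}

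We now fix an arbitrary equivalence $\F:\cat{\A}\to\cat{\B}$. As in \cite{rif,e1}, the bimodules will be intertwiner spaces for an isomorphism of commutants. Here that isomorphism acts between nonselfadjoint algebras, and the main task is to show that it has enough intertwiners.

In the next lemma, the argument for (i) is used in \cite{bl}, and (ii) combines the idea of \cite[Proposition 4.9]{rif} with an automatic continuity argument in the manner of \cite{joh}.

\begin{lemma}\label{sums}
(i) If the ranges of morphisms $t_i:E_i\to E$ span a dense subspace of $E$, the ranges of the $\F(t_i)$ span a dense subspace of $\F(E)$.

(ii) If $I$ is infinite, $\F$ is bounded on $\End(E^{(I)})$. For every $I$, with $\iota_j$ the coordinate inclusions, the map $(\xi_j)\mapsto\sum\F(\iota_j)\xi_j$ extends to an isomorphism $\F(E)^{(I)}\to\F(E^{(I)})$.

(iii) If $\F$ is isometric and $v$ is a reducing embedding, then $\F(v)$ is an isometry with adjoint $\F(v^*)$. Consequently $\F$ preserves orthogonal direct sums, and the map in (ii) is unitary.
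\end{lemma}
\pf (i) The hypothesis says that a morphism $s$ with $st_i=0$ for all $i$ is zero, as one sees by passing to the quotient by the closed span. Equivalences preserve this property.

(ii) For finite $I$ use additivity. Let $I$ be infinite, and choose reducing embeddings $w_n$ of $E^{(I)}$ into itself with orthogonal ranges. If $\F$ were unbounded, there would be contractions $T_n\in\End(E^{(I)})$ with $\|\F(T_n)\|>n\|\F(w_n^*)\|\|\F(w_n)\|$. For $T=\sum w_nT_nw_n^*$ we have $T_n=w_n^*Tw_n$, so $\|\F(T)\|>n$ for all $n$, which is absurd.

Let $C$ be the bound. The involutions $\F(\sum\pm\iota_j\iota_j^*)$ have norm at most $C$. Averaging over the signs gives, for finitely supported families,
$$C^{-2}\sum\|\F(\iota_j)\xi_j\|^2\le\Big\|\sum\F(\iota_j)\xi_j\Big\|^2\le C^2\sum\|\F(\iota_j)\xi_j\|^2.$$
Each $\F(\iota_j)$ is left invertible, and $\F(\iota_j)=\F(\iota_j\iota_i^*)\F(\iota_i)$ for all $i,j$. Hence the $\F(\iota_j)$ are uniformly bounded above and below. So the map in question is bounded above and below, and its range is dense by (i).

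(iii) If $V,W$ are contractions and $WV=1$, then $V$ is an isometry and $W=V^*$.\eop

Take countably infinite multiples $H_0,K_0$ of universal objects for $\A,\B$, and an object $E_0$ with $\F(E_0)\cong K_0$. Put $H=H_0\oplus E_0$ and $K=\F(H_0)\oplus K_0$. These objects are universal and $\F(H)\cong K$. Every cyclic object has a reducing embedding into $H$, respectively $K$, because a vector in a direct sum has countable support.

By Lemma \ref{sums} we may replace $\F$ by an isomorphic functor (unitarily isomorphic if $\F$ is isometric) so that
$$\F(H)=K,\qquad\F(H^{(I)})=K^{(I)},\qquad \F\big((T_{ij})\big)=\big(\F(T_{ij})\big)$$
for every morphism $(T_{ij}):H^{(I)}\to H^{(J)}$. Choose a quasi-inverse $\G$ which is the actual inverse of $\F$ on these objects and morphisms. Define
\begin{align*}
\X&=\{x\in B(H,K):\F(T)x=xT\text{ for all }T\in\A'\},\\
\Y&=\{y\in B(K,H):Ty=y\F(T)\text{ for all }T\in\A'\}.
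\end{align*}
These are $w^*$-closed bimodules. Since $\F(\A')=\B'$, we have $\Y\X\subset\A''=\A$ and $\X\Y\subset\B''=\B$. The defining identities hold, entry by entry, for all morphisms $T:H^{(I)}\to H^{(J)}$.

For an object $E$ put
$$x_E=\F(v_E^*)\,x\,v_E:E\to\F(E),\qquad y_E=v_E^*\,y\,\F(v_E):\F(E)\to E.$$
For a morphism $t:E\to E'$, the defining identities for $T=v_{E'}tv_E^*$ give
\begin{equation}\label{nat}
\F(t)x_E=x_{E'}t,\qquad ty_E=y_{E'}\F(t).
\end{equation}
In the same way $y_Ex_E=\pi_E(yx)$ and $x_Ey_E=\pi_{\F(E)}(xy)$, and $x\mapsto x_E$, $y\mapsto y_E$ are $w^*$-continuous bimodule maps. By (\ref{nat}) they do not depend on $v_E$, and on $H^{(I)}$ they are the ampliations. From now on we usually omit the subscripts. The situation is symmetric: $\Y$ is related to $\G$ as $\X$ is to $\F$.

\begin{proposition}\label{dense}
If $E=[\A h]^-$ then $\F(E)=[\X h]^-$. For every object $E$ we have $\F(E)=[\X E]^-$ and $E=[\Y\F(E)]^-$.
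\end{proposition}
\pf Let $\eta\in\F(E)$ be orthogonal to $\X h$. Choose a reducing embedding $v:E\to H$ and put $h_0=vh$, $\eta_0=\F(v^*)^*\eta$. Then $\sca{xh_0,\eta_0}=0$ for all $x\in\X$.

The space $B(H,K)$ is the dual of the projective tensor product of $H$ and $\overline K$. In this duality $\X$ is the annihilator of the linear span $\cl R$ of the tensors
\begin{equation}\label{rel}
Tk\otimes\overline\zeta-k\otimes\overline{\F(T)^*\zeta},\qquad T\in\A',\ k\in H,\ \zeta\in K.
\end{equation}
So $h_0\otimes\overline{\eta_0}$ is in the norm closure of $\cl R$. For each $n$ we can therefore write, with a finite sum and $r_n\in\cl R$,
\begin{equation}\label{app}
h_0\otimes\overline{\eta_0}=r_n+\sum_ik_{ni}\otimes\overline{\zeta_{ni}},\qquad
\sum_i\|k_{ni}\|^2\le2^{-n},\quad\sum_i\|\zeta_{ni}\|^2\le2^{-n}.
\end{equation}
Express each $r_n$ as a finite sum of tensors (\ref{rel}). Let $\tilde h\in H^{(\infty)}$ be a vector whose coordinates list $h_0$, all the $k_{ni}$, and small nonzero multiples of all the vectors $k$ in these expressions. Put $N=[\A\tilde h]^-$, with inclusion $\iota:N\to H^{(\infty)}$.

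The linear space $\cl D=\{t\tilde h:t\in\Hom(N,H)\}$ is invariant under $\A'$ and contains the coordinates of $\tilde h$. Fix $\xi\in\F(N)$. Since $t$ is determined by $t\tilde h$, the formula $z(t\tilde h)=\F(t)\xi$ defines a linear map $z:\cl D\to K$, and $zT=\F(T)z$ on $\cl D$ for $T\in\A'$. Thus the functional $k\otimes\overline\zeta\mapsto\sca{zk,\zeta}$ on the algebraic tensor product $\cl D\otimes\overline K$ annihilates every $r_n$. Moreover $z$ takes the coordinates of $\tilde h$ to the coordinates of $\F(\iota)\xi\in K^{(\infty)}$. By (\ref{app}),
$$|\sca{zh_0,\eta_0}|=\Big|\sum_i\sca{zk_{ni},\zeta_{ni}}\Big|\le2^{-n/2}\|\F(\iota)\xi\|\longrightarrow0.$$
If $t_0:N\to H$ is the coordinate map with $t_0\tilde h=h_0$, this says that $\sca{\F(v^*t_0)\xi,\eta}=0$ for all $\xi\in\F(N)$. But $v^*t_0:N\to E$ has dense range, so $\eta=0$ by Lemma \ref{sums}(i).

For general $E$, apply Lemma \ref{sums}(i) to the inclusions of the cyclic submodules. The last assertion follows by symmetry.\eop

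\begin{proposition}\label{pair}
$(\X,\Y)$ is a coercive pair, and it is isometric if $\F$ is isometric.
\end{proposition}
\pf By Proposition \ref{dense}, $[\Y\X h]^-=[\A h]^-$ for every $h\in H^{(\infty)}$. Hence a $w^*$-continuous functional which annihilates $\Y\X$ annihilates $\A$. So $\A=[\Y\X]^{-w^*}$, and symmetrically $\B=[\X\Y]^{-w^*}$.

Let $C$ be the product of the norms of $\F:\End(H^{(\infty)})\to\End(K^{(\infty)})$ and its inverse. It is finite by Lemma \ref{sums}, and equals $1$ if $\F$ is isometric. We show that $\cl C(\X)$ meets the $w^*$-compact convex set $\{P:1\le P\le C^2\}$; the proof for $\Y$ is symmetric.

Otherwise some hermitian normal functional $\omega$ on $B(H)$ is nonnegative on $\cl C(\X)$ and negative on that set. Write its Jordan decomposition as $\omega=\sca{\cdot\,h,h}-\sca{\cdot\,h',h'}$ with $h,h'\in H^{(\infty)}$, and let $e$ be the support of the positive part. Evaluating at $C^2e+1-e$ and at $x^*x$ gives
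\begin{equation}\label{sep}
\|h'\|>C\|h\|,\qquad\|xh'\|\le\|xh\|\quad(x\in\X).
\end{equation}
So $s(xh)=xh'$ defines a contractive morphism $[\X h]^-\to K^{(\infty)}$. Let $\iota$ be the inclusion of $N=[\A h]^-$ in $H^{(\infty)}$. By Proposition \ref{dense} the range of $\F(\iota)$ lies in $[\X h]^-$. Hence $s\F(\iota)=\F(t)$ for a morphism $t:N\to H^{(\infty)}$. By (\ref{nat}), $xth=xh'$ for all $x$. As $1\in[\Y\X]^{-w^*}$, we get $th=h'$.

Finally let $v:N\to H$ be a reducing embedding. The maps $tv^*$ and $\iota v^*$ may be regarded as columns in $\End(H^{(\infty)})$, and $\F(tv^*)=s\F(\iota v^*)$. Therefore $\|t\|=\|tv^*\|\le C$, contrary to (\ref{sep}).\eop

\noindent\textbf{Proof of Theorem \ref{main}} Theorem \ref{suff} gives one direction and Proposition \ref{pair} the other. For the pair just constructed, $\widehat T=\F(T)$ by the uniqueness in Lemma \ref{hat}. So the maps $\F(v_E):\F(E)\to\F_{\X}(E)$ form a natural isomorphism. It is unitary in the isometric case by Lemma \ref{sums}(iii).\eop

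For the functors of $\Delta$-equivalences, the following is \cite[Theorem 3.6]{e1}.

\begin{corollary}\label{normal}
Every isometric equivalence is completely isometric and $w^*$-continuous on the spaces of morphisms.
\end{corollary}
\pf A matrix of morphisms is a morphism between finite direct sums, so Lemma \ref{sums}(iii) gives the first claim. For $t:E\to E'$ we have $\sca{\F(t)xh,y^*g}=\sca{t\,yxh,g}$. The vectors $xh$ are total in $\F(E)$, and the vectors $y^*g$ are total in $\F(E')$ because $1\in[\X\Y]^{-w^*}$. So $\F$ is $w^*$-continuous on bounded sets, which suffices by the Krein--Smulian theorem.\eop

\section{Continuous functors}

We start with the easier half of Theorem \ref{cont}. For a weak* Morita context, \cite[Theorem 3.10]{bk} and its proof show that $\F(E)=\X\otimes^{\sigma h}_{\A}E^c$ defines an isometric equivalence, with quasi-inverse $\Y\otimes^{\sigma h}_{\B}-$. Here $E^c$ is the column Hilbert space. The formulas $xh=x\otimes h$ and $y(x\otimes h)=(yx)h$ define completely contractive actions of $\X$ and $\Y$. They satisfy (\ref{nat}) and are compatible with the products.

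\begin{lemma}\label{easy}
The functor $\F$ of a weak* Morita context is continuous. With the nets of {\rm(\ref{nets})}, for $\xi\in\F(E)$ and $b\in M_n(\B)$,
\begin{equation}\label{norms}
\|\xi\|=\lim_\nu\|y_\nu\xi\|,\qquad\|\pi_{\F(E)}(b)\|=\sup_\nu\|\pi_E(y_\nu bx_\nu)\|.
\end{equation}
\end{lemma}
\pf The contractions $e_\nu=x_\nu y_\nu$ converge weakly, hence strongly, to $1$ on $\F(E)$. Now (\ref{norms}) follows from $\|e_\nu\xi\|\le\|y_\nu\xi\|\le\|\xi\|$ and
$$\|\pi_{\F(E)}(e_\nu be_\nu)\|\le\|\pi_E(y_\nu bx_\nu)\|\le\|\pi_{\F(E)}(b)\|.$$
If $\|t_\lambda\|\le R$ and $\|t_\lambda h\|\to\|h\|$ for all $h$, then by (\ref{nat})
$$\|t_\lambda y_\nu\xi\|\le\|\F(t_\lambda)\xi\|\le\|t_\lambda y_\nu\xi\|+R\|\xi-e_\nu\xi\|.$$
Take limits, first in $\lambda$ and then in $\nu$.\eop

For the rest of this section $\F$ is an isometric equivalence, with $\G,\X,\Y$ as in Section 3. By Lemma \ref{sums}(iii), $v_E\oplus\F(v_E)$ identifies $E\oplus\F(E)$ with a subspace of $(H\oplus K)^{(I_E)}$ which reduces $\A,\B,\X$ and $\Y$. So the actions of $\X,\Y$ are completely contractive, and $*$-algebraic identities and $w^*$-limits pass from $H\oplus K$ to $E\oplus\F(E)$.

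Let $\cl P(E)$ be the set of operators $t^*t$, where $t$ is a morphism with domain $E$.

\begin{lemma}\label{cone}
$\cl P(E)$ is a $w^*$-closed convex cone, and $\F_E(t^*t)=\F(t)^*\F(t)$ defines an affine order isomorphism of $\cl P(E)$ onto $\cl P(\F(E))$ with $\F_E(1)=1$. If $\F$ is continuous, then $\F_E$ is $w^*$-continuous on bounded sets and $\G$ is continuous.
\end{lemma}
\pf Each $q\in\cl P(E)$ is positive and satisfies $\pi_E(a)^*q\,\pi_E(a)\le q$ for all contractive matrices $a$ over $\A$. Conversely, for such a $q$ the Hausdorff completion of $E$ in the form $\sca{q\,\cdot,\cdot}$ is an object, and the canonical map $t$ into it has $t^*t=q$. This proves the first assertion.

Choose finite sums $\sum_iy_{\mu i}^*y_{\mu i}$ converging $w^*$ to $1$. By (\ref{nat}),
$$\|\F(t)\xi\|^2=\lim_\mu\sum_i\|t\,y_{\mu i}\xi\|^2.$$
So $\F_E$ is well defined, affine and order preserving. Its inverse is the corresponding map for $\G$.

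Suppose $\F$ is continuous and $q_\lambda\to q$ is a bounded $w^*$-convergent net in $\cl P(E)$. Choose invertible morphisms $u_\lambda,u$ with $u_\lambda^*u_\lambda=1+q_\lambda$ and $u^*u=1+q$. Continuity, applied to $u_\lambda u^{-1}$, gives $\|\F(u_\lambda)\xi\|\to\|\F(u)\xi\|$ for all $\xi$. Hence $\F_E(q_\lambda)\to\F_E(q)$. Thus $\F_E$ is a continuous bijection between the $w^*$-compact sets $\{q\le R\}$ of the two cones. Its inverse is then continuous on these sets, and so $\G$ is continuous.\eop

\begin{lemma}\label{row}
If $\F$ is continuous and $\eta\in\F(E)$, then $\|\eta\|$ is the supremum of $|\sum_i\sca{x_ih_i,\eta}|$ over finite families $x_i\in\X$, $h_i\in E$ with $\|\sum x_ix_i^*\|\le1$ and $\sum\|h_i\|^2\le1$.
\end{lemma}
\pf The supremum is at most $\|\eta\|$. Suppose that $\|\eta\|=1$ and that the supremum is less than some $c<1$. Choose $R>0$ with $d=(c^2+R^{-2})^{1/2}<1$, and put
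$$\cl Q=\{q\in\cl P(E):q\le R^2,\ \sca{\F_E(q)\eta,\eta}\ge d^{-2}\}.$$
By Lemma \ref{cone} this set is convex and $w^*$-compact.

\medskip
\noindent\emph{Claim} If $h_1,\dots,h_n\in E$ and $\sum\|h_i\|^2=1$, then $\sum\sca{qh_i,h_i}\le1$ for some $q\in\cl Q$.

\medskip
The functional $(x_i)\mapsto\sum\sca{x_ih_i,\eta}$ on $M_{1,n}(\X)$ is $w^*$-continuous and has norm less than $c$. So there are $h_i'\in H^{(\infty)}$ and $\eta'\in K^{(\infty)}$ with
$$\sum\|h_i'\|^2\le1,\qquad\|\eta'\|\le c,\qquad\sca{xh_i,\eta}=\sca{xh_i',\eta'}\quad(x\in\X,\ 1\le i\le n).$$
Let $N$ be the closed submodule of $E_1=E\oplus H^{(\infty)}$ generated by the vectors $(Rh_i,-h_i')$, and let $r:E_1\to E_1/N$ be the quotient map. Define $th=r(Rh,0)$. Then $\|t\|\le R$ and $\|th_i\|\le\|h_i'\|$.

The vector $\eta_1=(\eta/R,\eta')$ of $\F(E_1)=\F(E)\oplus K^{(\infty)}$ has norm at most $d$ and is orthogonal to $\X N$. Up to a unitary, the quotient map of $\F(E_1)$ by $[\X N]^-$ is $\F(s)$ for some contraction $s$. Since $\F(N)=[\X N]^-$, we have $\F(s|_N)=0$. So $s$ vanishes on $N$ and $s^*s\le r^*r$. By Lemma \ref{cone},
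$$1=\sca{(R\eta,0),\eta_1}\le d\,\|\F(s)(R\eta,0)\|\le d\,\|\F(r)(R\eta,0)\|=d\,\|\F(t)\eta\|.$$
Thus $q=t^*t$ proves the Claim.

If $\cl Q$ missed the $w^*$-closed convex set $\{b=b^*\in B(E):b\le1\}$, the Hahn--Banach theorem would give a normal state $\omega$ with $\min_{\cl Q}\omega>1$. As $\cl Q$ is bounded, $\omega$ could be taken of finite rank, contradicting the Claim. So some $q\in\cl Q$ satisfies $q\le1$. Then $\F_E(q)\le1$, which is impossible since $d<1$.\eop

\begin{lemma}\label{tensor}
Let $\F$ be continuous. Let $\psi:\X\times E\to\mathbb C$ be bilinear and $w^*$-continuous in the first variable, with $\psi(xa,h)=\psi(x,ah)$ for $a\in\A$ and
$$\Big|\sum\psi(x_i,h_i)\Big|\le c\,\Big\|\sum x_ix_i^*\Big\|^{1/2}\Big(\sum\|h_i\|^2\Big)^{1/2}.$$
Then $\psi(x,h)=\sca{xh,\eta}$ for some $\eta\in\F(E)$ with $\|\eta\|\le c$.
\end{lemma}
\pf Let $\cl J$ be the linear space of those $b\in\B$ for which there is $\eta_b\in\F(E)$ with $\psi(bx,h)=\sca{xh,\eta_b}$ for all $x,h$. Lemma \ref{row} gives $\|\eta_b\|\le c\|b\|$. By weak compactness of the balls of $\F(E)$, the unit ball of $\cl J$ is $w^*$-closed. Hence $\cl J$ is $w^*$-closed, by the Krein--Smulian theorem. It contains $\X\Y$, because $\psi(x'y'x,h)=\psi(x',y'(xh))$ is a bounded linear function of $xh$. Therefore $1\in\cl J$.\eop

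\begin{proposition}\label{factor}
If $\F$ is continuous, then $(\X,\Y)$ is a weak* Morita context.
\end{proposition}
\pf Only (\ref{nets}) needs proof. Since $\G$ is also continuous, it is enough to treat $1_{\A}$. The products of a finite contractive row over $\Y$ with a finite contractive column over $\X$ form an absolutely convex set. Let $\varphi\in\A_*$ be bounded by $1$ on this set. By the bipolar theorem it suffices to show that $|\varphi(1)|\le1$.

The form $(y,x)\mapsto\varphi(yx)$ is contractive for the Haagerup norm. By the representation theorem for such forms \cite[Section 1.5]{blm}, there are positive functionals $f,g$ on $B(H)$, of norm at most $1$ but not necessarily normal, with
\begin{equation}\label{haag}
|\varphi(yx)|\le g(yy^*)^{1/2}f(x^*x)^{1/2}.
\end{equation}
Let $h_0$ be the GNS vector of $f$ and $E_0=[\A h_0]^-$. By (\ref{haag}) there are vectors $k_{y,x}\in E_0$ with $\varphi(yxa)=\sca{ah_0,k_{y,x}}$ for all $a\in\A$. Their closed span $E$ is invariant under the adjoints of the operators by which $\A$ acts on $E_0$, since $a^*k_{y,x}=k_{y,xa}$. So $E$ is a quotient module of $E_0$, and the image $h$ of $h_0$ is a cyclic vector of norm at most $1$. The coefficients $\sca{a'ah,k_{y,x}}=\varphi(yxa'a)$ are $w^*$-continuous in $a'$. Thus $E$ is an object of $\cat{\A}$.

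Fix $y\in\Y$. By (\ref{haag}),
$$\Big|\sum\sca{a_ih_0,k_{y,x_i}}\Big|\le g(yy^*)^{1/2}\Big\|\sum x_ix_i^*\Big\|^{1/2}\Big(\sum\|a_ih_0\|^2\Big)^{1/2}.$$
By density of $\A h_0$ in $E_0$, the form $(x,k)\mapsto\sca{k,k_{y,x}}$ on $\X\times E$ satisfies the hypotheses of Lemma \ref{tensor}. We obtain $\eta_y\in\F(E)$ with
$$\varphi(yx)=\sca{xh,\eta_y}\quad(x\in\X),\qquad\|\eta_y\|^2\le g(yy^*).$$

Put $\psi(y,\xi)=\sca{\xi,\eta_y}$ on $\Y\times\F(E)$. Testing on the dense subspace $\X h$ shows that $\psi$ is bilinear, $\B$-balanced and $w^*$-continuous in $y$. Also $\sum\|\eta_{y_i}\|^2\le\|\sum y_iy_i^*\|$. Lemma \ref{tensor}, applied to $\G$, gives $k\in E$ with $\|k\|\le1$ and $\psi(y,\xi)=\sca{y\xi,k}$. Hence $\varphi=\sca{\cdot\,h,k}$ on $[\Y\X]$, and therefore on $\A$. It follows that $|\varphi(1)|\le1$.\eop

\noindent\textbf{Proof of Theorem \ref{cont}} One direction is Lemma \ref{easy}. If $\F$ is continuous, take the context of Proposition \ref{factor}. The finite sums $\sum x_i\otimes h_i$ and $\sum x_ih_i$ are dense in $\X\otimes^{\sigma h}_{\A}E^c$ and $\F(E)$ respectively. By the argument for (\ref{norms}), both have norm $\lim_\nu\|\sum_i(y_\nu x_i)h_i\|$. So $x\otimes h\mapsto xh$ extends to a unitary morphism, which is natural in $E$ by (\ref{nat}).\eop

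\begin{corollary}\label{fd}
If $\A$ is finite dimensional or a $W^*$ algebra, every isometric equivalence $\cat{\A}\to\cat{\B}$ comes from a weak* Morita context.
\end{corollary}
\pf In both cases the selfadjoint space $[\A^*\A]\subset B(H)$ is $w^*$-closed. Suppose that $\sca{\cdot\,h,h}-\sca{\cdot\,h',h'}$ annihilates it, where $h,h'\in H^{(\infty)}$. Then $ah\mapsto ah$ and $ah\mapsto ah'$ define isometric morphisms on $[\A h]^-$. By Lemma \ref{cone}, $\F$ preserves isometries, so $\|xh\|=\|xh'\|$ for $x\in\X$. Hence $x^*x\in[\A^*\A]$.

By polarization, for $x,x'\in\X$ we can write $x'^*x=\sum a_l'^*a_l$ with a finite sum. If $t_\lambda$ is bounded and $t_\lambda^*t_\lambda\to1$ weakly, then
$$\sca{\F(t_\lambda)xh,\F(t_\lambda)x'h'}=\sum_l\sca{t_\lambda a_lh,t_\lambda a_l'h'}\longrightarrow\sca{xh,x'h'}.$$
By Proposition \ref{dense}, $\F$ is continuous, and Theorem \ref{cont} applies.\eop

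\section{The counterexample}

Let $\Omega$ be a countably infinite compact metric space. It is totally disconnected, and its isolated points are dense. Let $W$ be the set of functions $\Omega\to\{2^n:n\in\mathbb Z\}$ with finite range, and $S\subset W$ the countable set of continuous ones. Every $f\in W$ is the pointwise limit of a sequence in $S$ with values in the range of $f$.

For a scalar matrix $a=(a_{fg})_{f,g\in S}$ and $k\in\Omega$ put
$$\pi_k(a)=\big(f(k)\,a_{fg}\,g(k)^{-1}\big)_{f,g\in S}.$$
Let $\A_\Omega$ consist of the matrices $a$ for which the $\pi_k(a)$ are uniformly bounded operators on $\ell^2(S)$, and identify $a$ with $\bigoplus_k\pi_k(a)$. This is a unital $w^*$-closed subalgebra of $\prod_kB(\ell^2(S))$, so it has separable predual. It contains the matrix units $e_{fg}$. If $p_n$ are finite sums of the projections $e_{ff}$ increasing to $1$, then $p_nap_n\to a$ in the $w^*$-topology.

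We write $E_k$ for the object $(\ell^2(S),\pi_k)$, and $E_D=\bigoplus_{k\in D}E_k$ for nonempty $D\subset\Omega$.

We first describe $\cat{\A_\Omega}$ without using the topology of $\Omega$. Consider triples $\mathbf L=(L,M,N)$, where $L=\bigoplus_{k\in\Omega}L_k$ is a direct sum of Hilbert spaces and $N\subset M$ are closed subspaces of $L$. Let $\Pi_k$ be the projection onto $L_k$, and put $D_f=\sum_kf(k)\Pi_k$ for $f\in W$. Denote by $V_f$ the space $V=M\ominus N$ with the equivalent Hilbert norm
\begin{equation}\label{quot}
\|v\|_f=\inf_{n\in N}\|D_f(v+n)\|=\sup\{|\sca{v,u}|:u\perp N,\ \|D_f^{-1}u\|\le1\}.
\end{equation}
For two weights, quotient norms of this type are familiar from quadratic interpolation \cite{don,ame}.

Let $\mathfrak C$ be the category of these triples in which a morphism is a linear map $T:V\to V'$ with finite norm
$$\sup_{f\in W}\|T:V_f\to V_f'\|.$$
It depends only on the \emph{set} $\Omega$.

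On the object $\widetilde E(L)=\bigoplus_kE_k\otimes L_k=\ell^2(S,L)$, the element $e_{fg}$ carries the $g$-th copy of $L$ to the $f$-th by $D_fD_g^{-1}$. Hence the closed submodules of $\widetilde E(L)$ are exactly the spaces $\bigoplus_{f\in S}D_fM$, with $M$ a closed subspace of $L$. The quotient of the submodules belonging to $M$ and $N$ is
$$E(\mathbf L)=\bigoplus_{f\in S}V_f,$$
on which $e_{fg}$ acts as the identity map $V_g\to V_f$.

\begin{proposition}\label{model}
The assignments $\mathbf L\mapsto E(\mathbf L)$ and $T\mapsto\bigoplus_{f\in S}T$ define an isometric equivalence of $\mathfrak C$ with $\cat{\A_\Omega}$.
\end{proposition}
\pf A bounded operator $E(\mathbf L)\to E(\mathbf L')$ is a morphism if and only if it intertwines the matrix units. This means that it is $\bigoplus_{f\in S}T$ for a single map $T$. Its norm is then $\sup_{f\in S}\|T:V_f\to V'_f\|$.

Given $f\in W$, choose $f_j\in S$ converging pointwise to $f$, with values in the range of $f$. Then $D_{f_j}^{\pm1}\to D_f^{\pm1}$ strongly. The first formula in (\ref{quot}) gives $\limsup\|v\|_{f_j}\le\|v\|_f$, and the second gives $\liminf\|v\|_{f_j}\ge\|v\|_f$. The same holds in $V'$. So the suprema over $S$ and over $W$ agree, and the functor is full and norm preserving.

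It remains to represent an arbitrary object $E$, which we do by the usual dilation argument. Let $\A^0_\Omega$ be the norm closure of the span of the matrix units. The function $k\mapsto\pi_k(e_{fg})$ is locally constant. So $\A^0_\Omega$ lies in the $C^*$ algebra $\cl E$ of continuous functions from $\Omega$ to the compact operators on $\ell^2(S)$. By the theorems of Arveson and Stinespring, there is a $*$-representation $\rho$ of $\cl E+\mathbb C1$ on a space containing $E$ whose compression to $E$ agrees with $\pi_E$ on $\A^0_\Omega$.

As $\pi_E(p_n)\to1$, we have $\rho(p_n)h\to h$ for $h\in E$. Thus we may assume that $\rho$ is nondegenerate on $\cl E$. Since $\Omega$ is countable, $\rho$ is then a direct sum of multiples of point evaluations, and its space is some $\widetilde E(L)$. By normality, $\pi_E$ is the compression of $\pi_{\widetilde E(L)}$ on all of $\A_\Omega$. By Sarason's lemma \cite{sar}, $E$ is the orthogonal difference of two submodules. So it is unitarily equivalent to some $E(\mathbf L)$.\eop

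The topology reappears when we compare norms of representations. For objects over any algebra $\A$, write $E\preceq E'$ if there is $C$ such that $\|\pi_E(a)\|\le C\|\pi_{E'}(a)\|$ for all $n$ and all $a\in M_n(\A)$.

\begin{lemma}\label{top}
(i) $E_k\preceq E_D$ if and only if $k\in\overline D$, and in that case one can take $C=1$.

(ii) The representation on $E(\mathbf L)$ is completely isometric if and only if $\|\Pi_k|_V\|=1$ for every isolated point $k$.
\end{lemma}
\pf (i) If $k_j\to k$ then $\pi_{k_j}(a)\to\pi_k(a)$ entrywise, so $\|\pi_k(a)\|\le\liminf\|\pi_{k_j}(a)\|$. If $k\notin\overline D$, let $f$ be $2^n$ on a clopen neighbourhood of $k$ disjoint from $D$, and $1$ elsewhere. Then $e_{f1}$ has norm $2^n$ on $E_k$ and norm $1$ on $E_D$.

(ii) Let $k$ be isolated, and let $f$ be $2$ at $k$ and $1$ elsewhere. Then $\|e_{f1}\|=2$, while $\|v\|_f^2\le\|v\|^2+3\|\Pi_kv\|^2$ and $\|v\|_1=\|v\|$. So the condition is necessary.

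Conversely, take unit vectors $v_j\in V$ with $\|\Pi_kv_j\|\to1$. By (\ref{quot}),
$$\|D_f^{-1}v_j\|^{-1}\le\|v_j\|_f\le\|D_fv_j\|,$$
so $\|v_j\|_f\to f(k)$ for every $f\in S$. On the submodule $\bigoplus_f\mathbb Cv_j$ the element $a$ has matrix $(\|v_j\|_f\,a_{fg}\,\|v_j\|_g^{-1})$, which converges entrywise to $\pi_k(a)$. Hence $\|\pi_k(a)\|\le\|\pi_{E(\mathbf L)}(a)\|$ for every matrix $a$ over $\A_\Omega$ and every isolated $k$. By (i) this extends to all $k$.\eop

We next recognize the objects $E_k$ inside the category. Call an object $E$ \textbf{split} if every surjective morphism onto $E$ has a right inverse and every morphism with domain $E$ which is bounded below has a left inverse. By the open mapping theorem, the surjective morphisms are the cokernels of the category and the morphisms bounded below are its kernels. So every equivalence preserves split objects.

\begin{lemma}\label{split}
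(i) Every $E_D$ is split.

(ii) Every split object is a retract of some $\widetilde E(L)$.

(iii) Up to isomorphism, the split objects with $\End(E)=\mathbb C$ are the $E_k$. Moreover $\Hom(E_j,E_k)=0$ for $j\ne k$.
\end{lemma}
\pf (i) The object $E_D$ corresponds to the space $\ell^2(D)$, with basis $(\delta_k)$ and norms $\|\lambda\|_f^2=\sum f(k)^2|\lambda_k|^2$. Given $k\in D$, take clopen sets $U_j$ decreasing to $\{k\}$, and let $f_j$ be $1$ on $U_j$ and $2^j$ elsewhere. If vectors $u_j\in L$ satisfy $\|D_{f_j}u_j\|\le C$, they have a weak cluster point. Any such point belongs to $L_k$ and has norm at most $C$.

Let $\bigoplus T:E(\mathbf L)\to E_D$ be onto, and let $P$ be the projection of $M$ onto $V$. By the open mapping theorem there is $C$ such that, for all $k\in D$ and $f\in S$, some $m\in M$ satisfies $TPm=\delta_k$ and $\|D_fm\|\le Cf(k)$. Taking $f=f_j$ and a weak cluster point, we find $m_k\in M\cap L_k$ with $TPm_k=\delta_k$ and $\|m_k\|\le C$. The $m_k$ are orthogonal. So $R\lambda=P\sum\lambda_km_k$ satisfies $\|R\lambda\|_f\le C\|\lambda\|_f$ for all $f$, and $TR=1$.

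Let $\bigoplus T:E_D\to E(\mathbf L)$ be bounded below by $1/C$. For $k\in D$ and $f\in S$, the functional $T\lambda\mapsto\lambda_k$ has norm at most $C/f(k)$ with respect to $\|\cdot\|_f$. By the Hahn--Banach theorem there is $u\perp N$ with $\sca{T\lambda,u}=\lambda_k$ for all $\lambda$ and $\|D_f^{-1}u\|\le C/f(k)$. Taking $f=1/f_j$ and a weak cluster point, we find $u_k\in L_k\cap N^\perp$ with $\sca{T\lambda,u_k}=\lambda_k$ and $\|u_k\|\le C$. Put $Rv=(\sca{v,u_k})_{k\in D}$. For $n\in N$,
$$\|Rv\|_f^2=\sum_k|\sca{D_f(v+n),u_k}|^2\le C^2\|D_f(v+n)\|^2.$$
So $R$ defines a morphism, and $RT=1$.

(ii) By Proposition \ref{model}, the object is a quotient of a submodule of some $\widetilde E(L)$. A right inverse of the quotient map is bounded below as a map into $\widetilde E(L)$, and hence has a left inverse.

(iii) A morphism $E_j\to E_k$ is given by a scalar $T$ and has norm $|T|\sup_ff(k)/f(j)$. Thus $\End(E_k)=\mathbb C$, and $\Hom(E_j,E_k)=0$ for $j\neq k$.

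If $E$ is split and $\End(E)=\mathbb C$, then by (ii) its identity factors through a direct sum of objects $E_k$. One of the resulting composites $E\to E_k\to E$ is nonzero, and after scaling it is the identity. The reverse composite is a nonzero idempotent in $\End(E_k)=\mathbb C$. So $E\cong E_k$.\eop

\noindent\textbf{Proof of Theorem \ref{counter}} (i) Any bijection $\Omega\to\Omega'$ identifies the two categories $\mathfrak C$, so Proposition \ref{model} gives an isometric equivalence. Both spaces have infinitely many isolated points. If they have equally many non-isolated points, choose a bijection which matches the isolated points and apply Lemma \ref{top}(ii).

(ii) By Paulsen's theorem \cite[Theorem 9.1]{pau}, every unital completely bounded representation of an operator algebra is similar to a completely contractive one. Choosing a similarity for each object, we see that a complete isomorphism of dual operator algebras induces an equivalence of their categories which preserves $\preceq$. By (\ref{norms}), so does a weak* Morita context. The hypothesis therefore gives an equivalence $\F:\cat{\A_\Omega}\to\cat{\A_{\Omega'}}$ which preserves $\preceq$.

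We mark objects over $\A_{\Omega'}$ with a prime. By Lemma \ref{split}(iii) there is a bijection $\theta:\Omega\to\Omega'$ with $\F(E_k)\cong E'_{\theta(k)}$. Let $D\subset\Omega$ be nonempty. The object $\F(E_D)$ is split, so it is a retract of a direct sum of objects $E'_{\theta(j)}$. For $j\notin D$ there is no nonzero morphism $E_D\to E_j$, and so none from $\F(E_D)$ to $E'_{\theta(j)}$. Hence $\F(E_D)$ is isomorphic to a closed submodule of a multiple of $E'_{\theta(D)}$.

For $k\in\overline D$, Lemma \ref{top}(i) now gives
$$E'_{\theta(k)}\cong\F(E_k)\preceq\F(E_D)\preceq E'_{\theta(D)}.$$
By the same lemma, $\theta(k)\in\overline{\theta(D)}$. Thus $\theta$ is a continuous bijection of compact metric spaces, and so a homeomorphism.\eop

\paragraph{Concluding Remarks}\mbox{}

\medskip
\noindent\textbf{1.} Suppose that $\F$ has the extension to ${}_{\A}\mathfrak{DM}$ required in Theorem \ref{ele}. Then $\F_E$ is the restriction of a $*$-isomorphism between the commutants of the diagonals, which is automatically normal. Continuity is therefore the part of that hypothesis which survives for weak* Morita equivalence. The TRO constructed in \cite{e1} is contained in $\X\cap\Y^*$.

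\medskip
\noindent\textbf{2.} Each of the following relations implies the next: $\Delta$-equivalence, weak* Morita equivalence, isometric equivalence of the categories, equivalence of the categories. No implication can be reversed. For the first this is known from nest algebras \cite{e2,e3}. For the second it is Theorem \ref{counter}, whose functors are even completely isometric and normal by Corollary \ref{normal}. For the third, compare $\mathbb C\oplus\mathbb C$ with the unital algebra generated by a nonselfadjoint idempotent. They are completely isomorphic, but only the second category has an idempotent natural endomorphism of the identity functor of norm greater than $1$.

\medskip
\noindent\textbf{3.} The nondegenerate completely contractive representations of an approximately unital operator algebra are the normal representations of its second dual. So Theorem \ref{main} also describes when two such algebras have equivalent categories of Hilbert modules. In Section 5 we have $\cl E^{**}=\prod_kB(\ell^2(S))$, whence $\A_\Omega=(\A^0_\Omega)^{**}$. Thus separable approximately unital operator algebras can have isometrically equivalent categories of Hilbert modules although their second duals are not weak* Morita equivalent. By \cite{rif}, or by Corollary \ref{fd}, this cannot happen for $C^*$ algebras.

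\begin{thebibliography}{99}
\bibitem{ame} Y. Ameur, Interpolation between Hilbert spaces, arXiv:1401.6090.

\bibitem{bl} D.P. Blecher, A Morita theorem for algebras of operators on Hilbert space, {\em J. Pure Appl. Algebra} 156 (2001), 153--169.

\bibitem{bk} D.P. Blecher, U. Kashyap, Morita equivalence of dual operator algebras, {\em J. Pure Appl. Algebra} 212 (2008), 2401--2412; arXiv:0709.0757.

\bibitem{blm} D.P. Blecher, C. Le Merdy, {\em Operator algebras and their modules---an operator space approach}, Oxford University Press, 2004.

\bibitem{bmp} D.P. Blecher, P.S. Muhly, V.I. Paulsen, Categories of operator modules (Morita equivalence and projective modules), {\em Mem. Amer. Math. Soc.} 143 (2000), no. 681.

\bibitem{bs} D.P. Blecher, B. Solel, A double commutant theorem for operator algebras, {\em J. Operator Theory} 51 (2004), 435--453.

\bibitem{don} W.F. Donoghue, The interpolation of quadratic norms, {\em Acta Math.} 118 (1967), 251--270.

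\bibitem{e1} G.K. Eleftherakis, A Morita type equivalence for dual operator algebras, {\em J. Pure Appl. Algebra} 212 (2008), 1060--1071; arXiv:math/0607489.

\bibitem{e2} G.K. Eleftherakis, Morita type equivalences and reflexive algebras, {\em J. Operator Theory} 64 (2010), 3--17.

\bibitem{e3} G.K. Eleftherakis, Morita equivalence of nest algebras, {\em Math. Scand.} 113 (2013), 83--107; arXiv:1002.2335.

\bibitem{ep} G.K. Eleftherakis, V.I. Paulsen, Stably isomorphic dual operator algebras, {\em Math. Ann.} 341 (2008), 99--112.

\bibitem{joh} B.E. Johnson, Continuity of homomorphisms of algebras of operators, {\em J. London Math. Soc.} 42 (1967), 537--541.

\bibitem{kas} U. Kashyap, A Morita theorem for dual operator algebras, {\em J. Funct. Anal.} 256 (2009), 3545--3567; arXiv:0806.2704.

\bibitem{pau} V.I. Paulsen, {\em Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

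\bibitem{rif} M.A. Rieffel, Morita equivalence for $C^*$-algebras and $W^*$-algebras, {\em J. Pure Appl. Algebra} 5 (1974), 51--96.

\bibitem{sar} D. Sarason, On spectral sets having connected complement, {\em Acta Sci. Math. (Szeged)} 26 (1965), 289--299.
\end{thebibliography}
\end{document}
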